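\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of a sharp bound for $\Z_3$-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  If the number of edges of a graph $G$ is divisible by three, then $R(G,\Z_3)$ is the smallest order of a complete graph that has a zero-sum copy of $G$ however its edges are weighted by $\Z_3$.
  For such graphs on $n\ge6$ vertices, Chi and He proved that $R(G,\Z_3)\le n+5$, and that $R(G,\Z_3)\le n+4$ in the presence of an induced $P_4$ or $2K_2$.
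  We give a short proof of a stronger statement: $R(G,\Z_3)\le n+4$ unless $G$ is a triangle with three isolated vertices.
  The constant $4$ is best possible.
  The structural classification in the earlier proof is replaced by the computation of one coefficient of a polynomial in four variables.
\end{abstract}

\section{Introduction}

Zero-sum Ramsey theory goes back to Bialostocki and Dierker~\cite{BD}, who looked for graph analogues of the Erd\H{o}s--Ginzburg--Ziv theorem; its early development is surveyed in~\cite{CaroSurvey}.
Given a weighting $w:E(K_N)\to\Z_k$, a subgraph $J$ of $K_N$ is \emph{zero-sum} if its weight
\[
  w(J)=\sum_{e\in E(J)}w(e)
\]
vanishes.
When $k\mid e(G)$, we write $R(G,\Z_k)$ for the smallest $N$ at which a zero-sum copy of $G$ becomes unavoidable.

Modulo two, Alon and Caro~\cite{AlonCaro} showed that two spare vertices always suffice, that is, $R(G,\Z_2)\le|V(G)|+2$.
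Modulo three, progress first came one graph class at a time.
The values
\begin{equation}\label{eq:small}
  R(K_3,\Z_3)=11,\qquad R(K_4,\Z_3)=7,\qquad R(K_6,\Z_3)=10
\end{equation}
were found by Chung and Graham~\cite{ChungGraham} for $K_3$ and by Harborth and Piepmeyer~\cite{HP94} for $K_4$ and $K_6$.
The larger complete graphs were settled in~\cite{HP96,Caro97,ChiHeMa}; in particular, $R(K_n,\Z_3)=n+4$ when $n\ge6$ is a multiple of three~\cite{Caro97}.
Forests were treated in~\cite{CaroMifsud,ACP}, and cycles, wheels and complete bipartite graphs in~\cite{ChiHeCycles,ChiHeBipartite}.
Caro and Mifsud asked whether the triangle needs more spare vertices than any other graph.

\begin{problem}[Caro and Mifsud \cite{CaroMifsud}]\label{prob:CM}
  Does $R(G,\Z_3)\le|V(G)|+8$ hold whenever $3\mid e(G)$, and is $K_3$ the only graph attaining this bound?
\end{problem}

Chi and He recently deduced a positive answer from the following theorem.

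\begin{theorem}[Chi and He \cite{ChiHe}]\label{thm:CH}
  If $G$ has $n\ge6$ vertices and $3\mid e(G)$, then $R(G,\Z_3)\le n+5$.
  If, in addition, $P_4$ or $2K_2$ is an induced subgraph of $G$, then $R(G,\Z_3)\le n+4$.
\end{theorem}

Theirs is the only earlier proof we know of, and most of it concerns graphs with no induced $P_4$ or $2K_2$.
These are reduced by deleting twins, subjected to a second switching argument on six vertices, and classified by means of rooted forests.
A family of joins and the graphs $K_5-e$ and $K_{2,2,2}$ then need three further arguments.
We avoid this analysis and obtain a stronger result.

\begin{theorem}\label{thm:main}
  If $G$ has $n\ge6$ vertices and $3\mid e(G)$, then
  \[
    R(G,\Z_3)\le n+4,
  \]
  unless $G\cong K_3\cup3K_1$, in which case $R(G,\Z_3)=11=n+5$.
\end{theorem}

The exceptional graph contains neither $P_4$ nor $2K_2$, so Theorem~\ref{thm:main} implies both parts of Theorem~\ref{thm:CH}.
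Complete graphs show that the constant $4$ cannot be lowered.
The only results quoted in the proof are the three values in~\eqref{eq:small}, all of which are also used in~\cite{ChiHe}.
We also recover the answer to Problem~\ref{prob:CM}.

\begin{corollary}[Chi and He \cite{ChiHe}]\label{cor:main}
  If $3\mid e(G)$, then $R(G,\Z_3)\le|V(G)|+8$, and $K_3$ is the unique graph attaining this bound.
\end{corollary}

We keep the plan that Chi and He use for graphs with an induced $P_4$ or $2K_2$.
In the terminology of Section~\ref{sec:prelim}, a counterexample has no two disjoint nonzero rectangles, is therefore affine on all but two vertices, and so contains a zero-sum copy after all.
The new idea is in the first step.
Instead of searching $G$ for two switches that do not interact, we switch four vertices and allow them to interact.
The weight of the copy becomes a quadratic polynomial $f$ on $\{0,1\}^4$, and in a counterexample $f^2=1$ at all sixteen points.
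One coefficient of $f^2$ then excludes disjoint nonzero rectangles, provided that some two disjoint edges of $G$ do not span a $K_4$.
Up to isolated vertices, only stars and complete graphs fail this condition, and both are quickly dealt with.
We also give shorter proofs of the other two steps.

Section~\ref{sec:prelim} contains four short lemmas.
The polynomial argument is in Section~\ref{sec:generic}, stars and complete graphs are in Section~\ref{sec:rest}, and Corollary~\ref{cor:main} is deduced in Section~\ref{sec:cor}.
Appendix~\ref{app:small} proves the upper bounds in~\eqref{eq:small} and may be skipped by a reader who accepts the published values.

\section{Preliminaries}\label{sec:prelim}

All computations with weights take place in $\Z_3$.
If $P\in\Z_3[t_1,\ldots,t_k]$ has degree at most $k$, then its coefficient of $t_1\cdots t_k$ equals
\begin{equation}\label{eq:cube}
  \sum_{t\in\{0,1\}^k}(-1)^{k-|t|}P(t),
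\end{equation}
where $|t|$ is the number of ones in $t$.
Indeed, every other monomial of $P$ misses a variable, and so its contributions to the sum cancel in pairs.
This gives the following special case of Alon's Combinatorial Nullstellensatz~\cite{Alon}.
Algebraic methods have been used for zero-sum complete graphs since~\cite{AlonCaro}.

\begin{lemma}\label{lem:square}
  Let $d\ge1$, and let $f\in\Z_3[t_1,\ldots,t_{2d}]$ have degree at most $d$.
  If $f$ has no zero in $\{0,1\}^{2d}$, then the coefficient of $t_1\cdots t_{2d}$ in $f^2$ is zero.
\end{lemma}

\begin{proof}
  We have $f^2=1$ on $\{0,1\}^{2d}$, so \eqref{eq:cube} vanishes for $P=f^2$.
\end{proof}

Next comes the $\Z_3$ case of the weighted Erd\H{o}s--Ginzburg--Ziv theorem, conjectured by Caro and proved in general by Grynkiewicz~\cite{Grynkiewicz}; compare \cite[Lemma~2.2]{ChiHe}.
We prove it with two switches, much as Caro and Mifsud~\cite{CaroMifsud} treat forests.

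\begin{lemma}\label{lem:weighted}
  Let $d_1,\ldots,d_m\in\Z_3$ have sum zero, and let each element $u$ of a set $U$ with $|U|\ge m+2$ carry a label $\phi_u\in\Z_3$.
  Then $\sum_{i=1}^m d_i\phi_{u_i}=0$ for some distinct $u_1,\ldots,u_m\in U$.
\end{lemma}

\begin{proof}
  We may assume that some $d_i$ is nonzero.
  Then at least two are nonzero, say $d_1$ and $d_2$.
  If $m$ elements of $U$ have the same label, take them.
  Otherwise, there are $a_1,b_1\in U$ with different labels, and among the remaining elements there are $a_2,b_2$ with different labels.
  Fix distinct $u_3,\ldots,u_m$ outside these four elements.
  For $i=1,2$, let $u_i=a_i$ if $t_i=0$ and $u_i=b_i$ if $t_i=1$.
  The sum in question has the form $c+\delta_1t_1+\delta_2t_2$ with $\delta_i=d_i(\phi_{b_i}-\phi_{a_i})\ne0$.
  Since $2\delta_1\delta_2\ne0$, it has a zero in $\{0,1\}^2$ by Lemma~\ref{lem:square}.
\end{proof}

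Let $w$ be a $\Z_3$-weighting of the complete graph $K_V$ on a finite set $V$.
Following~\cite{ChiHe}, we call a quadruple $(a,b;u,v)$ of distinct vertices a \emph{rectangle}, and we say that it is \emph{nonzero} if
\[
  \Delta(a,b;u,v)=w(au)+w(bv)-w(av)-w(bu)
\]
is nonzero.
Observe that $\Delta(a,b;u,v)=\Delta(u,v;a,b)$.
Two rectangles are \emph{disjoint} if they share no vertex.
A set $U\subseteq V$ is \emph{affine} if its vertices can be given labels $\phi_u\in\Z_3$ so that $w(uv)=\phi_u+\phi_v$ on every edge of $K_U$.
(The additive constant allowed in~\cite{ChiHe} can be absorbed into the labels.)
The link between these notions is due to Chi and He \cite[Lemma~4.2]{ChiHeCycles}.

\begin{lemma}\label{lem:affine}
  A set $U\subseteq V$ with $|U|\ge4$ is affine if and only if it contains no nonzero rectangle.
\end{lemma}

\begin{proof}
  In an affine set, the labels cancel in every $\Delta$.
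  For the converse, fix $r\in U$ and put $w'(uv)=w(uv)-w(ru)-w(rv)$ on $K_{U\setminus\{r\}}$.
  Any two adjacent edges satisfy $w'(xu)-w'(xv)=\Delta(x,r;u,v)=0$, so $w'$ is a constant $c$.
  As $-2c=c$, the labels $\phi_r=c$ and $\phi_u=w(ru)-c$ for $u\ne r$ are as required.
\end{proof}

The last lemma is a form of \cite[Lemma~2.4]{ChiHe}.
Starting from a largest affine set removes the case analysis from its proof.

\begin{lemma}\label{lem:delete}
  If $|V|\ge10$ and no two nonzero rectangles are disjoint, then $V$ has an affine subset of size at least $|V|-2$.
\end{lemma}

\begin{proof}
  Let $U$ be a largest affine set, with labels $\phi_u$.
  Deleting the vertices of one nonzero rectangle, if there is one, destroys them all, so $|U|\ge|V|-4\ge6$ by Lemma~\ref{lem:affine}.
  We may assume that there are distinct $x,y\in V\setminus U$.
  For $z\in\{x,y\}$, the function $g_z(u)=w(zu)-\phi_u$ is not constant on $U$, as otherwise $U\cup\{z\}$ would be affine.
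  Moreover,
  \[
    \Delta(z,s;u,v)=g_z(u)-g_z(v)\qquad\text{for distinct }s,u,v\in U.
  \]

  Choose $a\in U$ so that $g_x$ takes the value $g_x(a)$ on at most half of $U$.
  Then at least three vertices $b\in U$ have $g_x(b)\ne g_x(a)$.
  If $g_y(u)\ne g_y(v)$ for some $u,v\in U\setminus\{a\}$, take such a vertex $b\notin\{u,v\}$ and two further vertices $s,s'\in U$.
  The rectangles $(x,s;a,b)$ and $(y,s';u,v)$ are then disjoint and nonzero, which is impossible.
  Hence $g_y$ is constant on $U\setminus\{a\}$ and takes a different value at $a$.

  It follows that $(y,s;a,u)$ is nonzero for all distinct $s,u\in U\setminus\{a\}$.
  A nonzero rectangle in $V\setminus\{y,a\}$ cannot lie inside $U$, so it would use at most three of the five or more vertices of $U\setminus\{a\}$.
  It would thus be disjoint from one of the rectangles $(y,s;a,u)$.
  Therefore no such rectangle exists, and $V\setminus\{y,a\}$ is affine by Lemma~\ref{lem:affine}.
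\end{proof}

\section{Proof of Theorem~\ref{thm:main}: When some two disjoint edges do not span a $K_4$}\label{sec:generic}

In this case $G$ has distinct vertices $x_1,x_2,x_3,x_4$ with
\[
  x_1x_2,\ x_3x_4\in E(G)\qquad\text{and}\qquad x_1x_4\notin E(G).
\]
Put $\varepsilon=1$ if both $x_1x_3$ and $x_2x_4$ are edges of $G$, and $\varepsilon=0$ otherwise.
Let $|V|=n+4$, and suppose that $w:E(K_V)\to\Z_3$ gives every copy of $G$ a nonzero weight.

\begin{claim}\label{clm:key}
  No two nonzero rectangles are disjoint.
\end{claim}

\begin{proof}
  Take any eight distinct vertices $a_1,b_1,\ldots,a_4,b_4\in V$, and write $\Delta_{ij}=\Delta_{ji}=\Delta(a_i,b_i;a_j,b_j)$.
  We must show that $\Delta_{12}\Delta_{34}=0$.

  Fix a bijection from $V(G)\setminus\{x_1,\ldots,x_4\}$ to the other $n-4$ vertices of $V$.
  For $t\in\{0,1\}^4$, extend it by sending $x_i$ to $a_i$ if $t_i=0$ and to $b_i$ if $t_i=1$, and let $f(t)$ be the weight of the resulting copy of $G$.
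  An edge $x_ix_j$ of $G$ contributes
  \[
    w(a_ia_j)+\bigl(w(b_ia_j)-w(a_ia_j)\bigr)t_i
    +\bigl(w(a_ib_j)-w(a_ia_j)\bigr)t_j+\Delta_{ij}t_it_j,
  \]
  and the contribution of any other edge depends on at most one variable.
  Thus $f$ is given by a polynomial
  \[
    f=\sum_{\substack{i<j\\ x_ix_j\in E(G)}}\Delta_{ij}t_it_j+(\text{terms of degree at most one}).
  \]
  The coefficient of $t_1t_2t_3t_4$ in $f^2$ comes from the perfect matchings of $G[\{x_1,\ldots,x_4\}]$ and equals $2(\Delta_{12}\Delta_{34}+\varepsilon\Delta_{13}\Delta_{24})$.
  Since $f$ has no zero in $\{0,1\}^4$, Lemma~\ref{lem:square} gives
  \[
    \Delta_{12}\Delta_{34}=-\varepsilon\Delta_{13}\Delta_{24}.
  \]
  If $\varepsilon=0$, we are done.
  If $\varepsilon=1$, apply the same identity with the four pairs $(a_i,b_i)$ taken in the orders $1,3,4,2$ and $1,4,2,3$.
  Together the three identities read
  \[
    \Delta_{12}\Delta_{34}=-\Delta_{13}\Delta_{24}
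    =\Delta_{14}\Delta_{23}=-\Delta_{12}\Delta_{34},
  \]
  and again $\Delta_{12}\Delta_{34}=0$.
\end{proof}

Since $|V|\ge10$, Claim~\ref{clm:key} and Lemma~\ref{lem:delete} provide an affine set $U$ of size at least $n+2$, with labels $\phi_u$.
The copy of $G$ given by an injection $\sigma:V(G)\to U$ has weight
\[
  \sum_{xy\in E(G)}\bigl(\phi_{\sigma(x)}+\phi_{\sigma(y)}\bigr)
  =\sum_{x\in V(G)}\deg_G(x)\,\phi_{\sigma(x)}.
\]
The degrees add up to $2e(G)\equiv0\pmod3$, so by Lemma~\ref{lem:weighted} this weight is zero for some $\sigma$.
This contradiction shows that $R(G,\Z_3)\le n+4$.

\section{Proof of Theorem~\ref{thm:main}: When every two disjoint edges span a $K_4$}\label{sec:rest}

Very few graphs have this property.

\begin{claim}\label{clm:structure}
  The graph $G$ consists of a star or a complete graph, possibly together with isolated vertices.
\end{claim}

\begin{proof}
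  If no two edges are disjoint, then the edges, if any, form a star or a triangle.
  Otherwise, $G$ has a maximal clique $C$ with $|C|\ge4$.
  Suppose that some $v\notin C$ has a neighbor $u$.
  Choose $x\in C$ not adjacent to $v$, and $y\in C\setminus\{x,u\}$.
  Then $uv$ and $xy$ are disjoint edges that do not span a $K_4$, a contradiction.
\end{proof}

For complete graphs the bound is known~\cite{HP96,Caro97}.
We derive it from~\eqref{eq:small} by adding six vertices at a time, as in \cite[Proposition~4.2]{ChiHe}.

\begin{lemma}\label{lem:clique}
  If $m\equiv0$ or $1\pmod3$ and $m\ne3$, then every $\Z_3$-weighting $w$ of $K_{m+4}$ has a zero-sum $K_m$.
\end{lemma}

\begin{proof}
  This is trivial for $m\in\{0,1\}$ and follows from~\eqref{eq:small} for $m=4$.
  Let $m\ge6$.
  By induction, or by $R(K_3,\Z_3)=11$ when $m=9$, there is a set $A$ of $m-6$ vertices with $w(K_A)=0$.
  On the other ten vertices, put $\lambda(u)=\sum_{a\in A}w(au)$ and $w'(uv)=w(uv)-\lambda(u)-\lambda(v)$.
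  By~\eqref{eq:small}, some six of them form a set $X$ with $w'(K_X)=0$.
  As $-5=1$ in $\Z_3$,
  \[
    w(K_{A\cup X})=w(K_X)+\sum_{u\in X}\lambda(u)=w'(K_X)=0.\qedhere
  \]
\end{proof}

Now let $w$ be a weighting of $K_{n+4}$.
Isolated vertices can be sent to any unused vertices, so we only need a zero-sum copy of the star or complete graph in Claim~\ref{clm:structure}.
For a star $K_{1,m}$ we have $3\mid m$.
Place its center at any vertex $r$, and choose its leaves by Lemma~\ref{lem:weighted} with all $d_i=1$ and $\phi_u=w(ru)$.
For $K_m$ with $m\ne3$, the condition $3\mid\binom m2$ lets us apply Lemma~\ref{lem:clique}.
For $K_3$ and $n\ge7$, we have $n+4\ge11=R(K_3,\Z_3)$.
The one remaining graph is $K_3\cup3K_1$, and $R(K_3\cup3K_1,\Z_3)=\max\{6,R(K_3,\Z_3)\}=11$.
Theorem~\ref{thm:main} follows.\qed

\section{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

Let $n=|V(G)|$.
For $n\ge6$, Theorem~\ref{thm:main} gives the strict inequality.
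For $n\in\{4,5\}$, apply the theorem to $G\cup(6-n)K_1$ to get $R(G,\Z_3)\le11<n+8$.
For $n\le3$, either $G$ has no edges and $R(G,\Z_3)=n$, or $G\cong K_3$ and $R(G,\Z_3)=11=n+8$.\qed

\appendix

\section{The bounds for $K_3$, $K_4$ and $K_6$}\label{app:small}

We include proofs of the known upper bounds in~\eqref{eq:small}, so that every upper bound in this paper can be checked without consulting~\cite{ChungGraham,HP94}.
The proof for $K_4$ is a second-moment count like the one in~\cite{ChiHeMa}, and the proof for $K_6$ starts with a standard count of Chevalley--Warning type.

\begin{proof}[Proof that $R(K_3,\Z_3)\le11$]
  Suppose that a weighting $w$ of $K_{11}$ has no zero-sum triangle, so that every triangle carries exactly two different weights.
  Choose a vertex $v$ and a weight $i$ for which $S=\{u:w(vu)=i\}$ is as large as possible.
  Then $|S|\ge4$.
  No edge of $K_S$ has weight $i$, and every two-coloring of $K_6$ has a monochromatic triangle, so $|S|\le5$.
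  Call $x\notin S$ \emph{mixed} if some edge from $x$ to $S$ has weight other than $i$.
  Since $11-|S|>|S|$, the maximality of $S$ shows that a mixed vertex exists.

  Let $x$ be mixed and put $j=w(vx)\ne i$.
  The triangles on $vx$ show that every edge from $x$ to $S$ has weight $i$ or $j$.
  Split $S=I\cup J$ accordingly, so that $J\ne\emptyset$.
  By the triangles at $x$, all edges between $I$ and $J$ have weight $j$.
  An edge of weight $j$ inside $J$ or $I$ would form a monochromatic triangle with $x$ or with a vertex of $J$, respectively.
  So all edges inside $I$ and $J$ have the third weight, and $|I|,|J|\le2$.

  Hence $|S|=4$ and $|I|=2$.
  Moreover, $j$ occurs on four of the six edges of $K_S$, so it does not depend on $x$.
  By maximality, at most four vertices are mixed.
  The seven vertices outside $S$ therefore send at least $4\cdot2+3\cdot4=20$ edges of weight $i$ to $S$, whereas maximality allows only $4\cdot4=16$.
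\end{proof}

\begin{proof}[Proof that $R(K_4,\Z_3)\le7$]
  Two edges of $K_7$, possibly equal, lie together in $10$, $4$ or $1$ of the $35$ copies of $K_4$.
  Each of these three numbers is $1$ modulo three, so $w(K_7)^2=\sum_{|S|=4}w(K_S)^2$.
  Without a zero-sum $K_4$, the right side would be $35=2$, which is not a square in $\Z_3$.
\end{proof}

\begin{proof}[Proof that $R(K_6,\Z_3)\le10$]
  Suppose that a weighting $w$ of $K_{10}$ has no zero-sum $K_6$.
  For a triple $T$, let $z(T)\in\Z_3$ be $1$ if $w(K_T)=0$ and $0$ otherwise.
  Given a seven-set $A$, consider the polynomial
  \[
    P=\Bigl(1-\Bigl(\sum_{uv\in E(K_A)}w(uv)t_ut_v\Bigr)^2\Bigr)
      \Bigl(1-\Bigl(\sum_{u\in A}t_u\Bigr)^2\Bigr).
  \]
  On the characteristic vectors of subsets of $A$, it equals $1$ at the empty set and at the zero-sum triples, and $0$ elsewhere.
  As $\deg P<7$, the sum~\eqref{eq:cube} vanishes, which means that
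  \begin{equation}\label{eq:seven}
    \sum_{T\subseteq A,\ |T|=3}z(T)=1.
  \end{equation}

  Fix distinct $a,b,u,v$, and put $h(x)=z(aux)+z(bvx)-z(avx)-z(bux)$ for each of the other six vertices $x$.
  Let $B$ consist of any five of these six.
  Add~\eqref{eq:seven} for $B\cup\{a,u\}$ and $B\cup\{b,v\}$, and subtract it for $B\cup\{a,v\}$ and $B\cup\{b,u\}$.
  The result is $\sum_{x\in B}h(x)=0$.
  Since $B$ is arbitrary, $h$ is constant, and then $5h=0$ gives $h=0$.
  Thus $z(aux)-z(bux)$ is unchanged when one vertex of the pair $\{u,x\}$ is replaced, and so it depends only on $a$ and $b$.

  By~\eqref{eq:seven}, $z$ is not constant on the $35$ triples of any seven-set.
  Every seven-set therefore contains distinct $a,b,u,x$ with $z(aux)=1$ and $z(bux)=0$.
  By the previous paragraph, $z=1$ on all triples containing $a$ but not $b$, and $z=0$ on all triples containing $b$ but not $a$.
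  Take a second such pair $a',b'$ in a seven-set avoiding $a$ and $b$.
  For $y\notin\{a,b,a',b'\}$, the value $z(ab'y)$ is then both $1$ and $0$, a contradiction.
\end{proof}

\end{document}
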